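\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}

\title{Short Proofs of Non-decay and Momentum Bounds for the
Relativistic Vlasov Maxwell System in Low Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glassey, Pankavich and Schaeffer proved two large time results for the
relativistic Vlasov Maxwell system with one position and two momentum
variables. For a single species the charge density need not decay, and for a
neutral plasma the first component of momentum is $O(t^{3/4})$. Short proofs
of both are given. The first uses one monotone quantity. The second uses an
$L^2$ estimate in time for the force on a particle. With some further work,
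not needed for these proofs, non-decay is extended to every nontrivial
solution and the exponent $3/4$ is lowered to $2/3$.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{rvm}
\left\{\begin{aligned}
&\partial_tf^\alpha+\hat v_1^\alpha\partial_xf^\alpha
 +e^\alpha(E_1+\hat v_2^\alpha B)\partial_{v_1}f^\alpha
 +e^\alpha(E_2-\hat v_1^\alpha B)\partial_{v_2}f^\alpha=0,\\
&\rho=\int\sum_\alpha e^\alpha f^\alpha\,dv,\qquad
 j=\int\sum_\alpha e^\alpha f^\alpha\hat v^\alpha\,dv,\\
&E_1=\frac12\int_{-\infty}^x\rho\,dy-\frac12\int_x^\infty\rho\,dy,\\
&\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0,
\end{aligned}\right.
\end{equation}
for $t\ge0$, $x\in\R$ and $v\in\R^2$. The species $\alpha=1,\dots,N$ has
charge $e^\alpha$ and mass $m^\alpha>0$, and
\[
\gamma^\alpha=\sqrt{(m^\alpha)^2+|v|^2},\qquad \hat v^\alpha=v/\gamma^\alpha.
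\]
The data $f_0^\alpha\ge0$, $E_{20}$, $B_0$ are $C^1$ with compact support,
and $C_0>0$ is chosen so that they vanish for $|x|\ge C_0$. The total charge
$M=\int\rho\,dx$ is conserved. Following \cite{GPS}, the \emph{neutral case}
is $M=0$. The \emph{monocharge case} is $N=e^1=m^1=1$, and there the index
$\alpha$ is omitted.

As in \cite{GPS}, a solution means the global $C^1$ solution, for which
$f^\alpha$ has compact support on bounded time intervals. Its existence and
uniqueness are due to Glassey and Schaeffer \cite{GS}, who include a
neutralizing background. Their proof applies to \eqref{rvm} once $E_2$ and
$B$ are bounded on bounded time intervals, and this bound is recalled in
Section 2. Positive constants depending only on the data, masses and charges
are denoted by $C$ and $c$. Each $f^\alpha$ is constant along its
characteristics, which satisfy
\begin{equation}\label{char}
\dot X=\hat V_1,\qquad \dot V_1=e^\alpha(E_1+\hat V_2B),\qquad
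\dot V_2=e^\alpha(E_2-\hat V_1B).
\end{equation}

The two main results of \cite{GPS}, numbered 1.3 and 1.4 there, are the
following.

\begin{theorem}\label{T1}
The monocharge problem has solutions such that, for some $x_0\in\R$ and
$c>0$,
\begin{equation}\label{nondecay}
\int_{x_0+t}^\infty\rho(t,x)\,dx>c\qquad\text{and}\qquad
\|\rho(t,\cdot)\|_{L^p(\R)}>c
\end{equation}
for all $t\ge0$ and $1\le p\le\infty$.
\end{theorem}

\noindent Section 3 contains the proof. The argument in \cite{GPS} follows
two monotone quantities under two hypotheses, and checks these by a
computation with two separated groups of particles. Here the limiting value
of $\frac12E_1^2$ at infinity is subtracted from the energy density. One
quantity and one hypothesis remain, and any profile satisfies the hypothesis
after a translation in $v_1$.

\begin{theorem}\label{T2}
In the neutral case, every $(t,x,v)$ in the support of any $f^\alpha$
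satisfies
\[
|v_1|\le C+Ct^{1/2}(t-|x|+2C_0)^{1/4}.
\]
\end{theorem}

\noindent Section 4 contains the proof. In \cite{GPS} the integral of $E_1$
is moved from the particle path to a nearby light ray. One must then estimate
the distance between the two curves and the charge between them, using an
optimized momentum cutoff, and solve a quadratic inequality. These steps are
replaced here by the single estimate
\[
\int_a^b\dot V_1^2\,ds\le C+C\int_a^b\frac{1+V_2^2}{V_1^2}\,ds,
\]
which comes from the energy balance along translates of the path itself.

The same tools give two improvements, which I have not found in the
literature. They are proved in Section 5, and Theorems \ref{T1} and \ref{T2}
do not depend on them.

\begin{theorem}\label{T3}
Every monocharge solution with $f_0\not\equiv0$ satisfies \eqref{nondecay}
for some $x_0$ and $c$, possibly after the reflection
$(x,v_1,E_1,B)\mapsto(-x,-v_1,-E_1,-B)$.
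\end{theorem}

\begin{theorem}\label{T4}
In the neutral case, $|v_1|\le C(1+t)^{2/3}$ on the support of every
$f^\alpha$.
\end{theorem}

The closest earlier work other than \cite{GPS} is \cite{GPS2}, on the
relativistic Vlasov Poisson system ($E_2=B=0$). There non-decay is proved for
all nontrivial monocharge data, and $|v_1|\le C\sqrt{1+t}$ in the neutral
case. Data even in $v_2$ then yield another, longer, proof of Theorem
\ref{T1}, based on an ordering of characteristics. For the non-relativistic
monocharge problem in one dimension the density does decay \cite{BKR}.

Several ingredients below are borrowed. The energy bound on light rays and
the resulting field bound go back to \cite{GS}. The following are from
\cite{GPS}: the monotonicity of energy minus momentum ahead of a light ray,
the use of data with large $v_1$, the bound on $v_2$ through the vector
potential, and the restriction to a final time interval on which $|v_1|$ is
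large. Inequality \eqref{rho} is a variant of their Lemma 5.1. Each of these
is proved where it is used.

\section{Conservation Laws}

This section is standard. Let
\begin{align*}
e&=\int\sum_\alpha f^\alpha\gamma^\alpha\,dv+\tfrac12(E_1^2+E_2^2+B^2),\qquad
m=\int\sum_\alpha f^\alpha v_1\,dv+E_2B,\\
\ell&=\int\sum_\alpha f^\alpha v_1\hat v_1^\alpha\,dv
 +\tfrac12(-E_1^2+E_2^2+B^2).
\end{align*}
Multiply the Vlasov equations by $\gamma^\alpha$ and by $v_1$, integrate in
$v$, and sum. The resulting source terms, $j\cdot E$ and $\rho E_1+j_2B$, are
cancelled by the field terms, since $\partial_xE_1=\rho$ and
$\partial_tE_1=-j_1$. Thus
\begin{equation}\label{cons}
\partial_te+\partial_xm=0,\qquad \partial_tm+\partial_x\ell=0.
\end{equation}
We also have
\begin{gather}
e\pm m=\int\sum_\alpha f^\alpha(\gamma^\alpha\pm v_1)\,dv
 +\tfrac12E_1^2+\tfrac12(E_2\pm B)^2,\label{epm}\\
\gamma^\alpha\pm v_1=\frac{(m^\alpha)^2+v_2^2}{\gamma^\alpha\mp v_1}
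 \ge\frac{(m^\alpha)^2+v_2^2}{2\gamma^\alpha}\ge m^\alpha|\hat v_2^\alpha|,
 \label{gam}\\
(\partial_t\pm\partial_x)(E_2\pm B)=-j_2.\label{wave}
\end{gather}
By \eqref{char} and \eqref{wave}, $f^\alpha=E_2=B=0$ and $|E_1|=|M|/2$ for
$|x|\ge C_0+t$.

In the neutral case, therefore, $\cE=\int e\,dx$ is finite and constant. The
function $\Phi(t,x)=\int_x^\infty e\,dy$ takes values in $[0,\cE]$. Along any
$C^1$ curve $x=Y(s)$ its derivative is $m-\dot Ye$, so that
$e\pm m=(1\pm\dot Y)e\pm\frac{d}{ds}\Phi(s,Y(s))$. Hence
\begin{equation}\label{flux}
\int_a^b(e\pm m)(s,Y(s))\,ds\le\cE+\int_a^b(1\pm\dot Y(s))\,e(s,Y(s))\,ds.
\end{equation}
For light rays this reads
\begin{equation}\label{ray}
\int_a^b(e\pm m)(s,y\mp s)\,ds\le\cE.
\end{equation}
Since $|j_2|\le C(e\pm m)$ by \eqref{epm} and \eqref{gam}, integration of
\eqref{wave} gives
\begin{equation}\label{B}
|E_2|+|B|\le C\qquad\text{in the neutral case.}
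\end{equation}
In the monocharge case the same argument, with $e$ integrated only over
$|x|\le C_0+2T$, bounds $E_2$ and $B$ by $C(1+T)$ for $t\le T$. This is
needed only for global existence.

\section{Persistence of Charge in the Monocharge Case}

\begin{proof}[Proof of Theorem \ref{T1}]
Let
\[
H(t)=\int_{t-C_0}^{t+C_0}\Big(e-m-\frac{M^2}8\Big)dx,\qquad
\mu(t)=\int_{t-C_0}^{t+C_0}\rho\,dx.
\]
The quantity
\begin{equation}\label{null}
e-2m+\ell=\int f\gamma(1-\hat v_1)^2\,dv+(E_2-B)^2
\end{equation}
is nonnegative and vanishes at $x=t+C_0$. So \eqref{cons} gives
\[
H'(t)=-(e-2m+\ell)(t,t-C_0)\le0.
\]
On the interval of integration,
\[
e-m\ge\frac12E_1^2=\frac12\Big(\frac M2-\int_x^\infty\rho\,dy\Big)^2
\ge\frac{M^2}8-\frac M2\mu(t).
\]
Therefore
\[
C_0M\mu(t)\ge-H(t)\ge-H(0).
\]
H\"older's inequality gives $\mu(t)\le\max(1,2C_0)\|\rho(t,\cdot)\|_{L^p}$.
Thus \eqref{nondecay} holds, with $x_0=-C_0$, whenever $H(0)<0$.

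Take any nonzero $g\in C^1_0(\R^3)$ with $g\ge0$, and let
$f_0(x,v)=g(x,v_1-W,v_2)$ and $E_{20}=B_0=0$. Then
\[
H(0)=\iint f_0(\gamma-v_1)\,dv\,dx
-\frac12\int_{-C_0}^{C_0}\Big(\frac{M^2}4-E_1^2(0,x)\Big)dx.
\]
The first integral tends to zero as $W\to\infty$. The second does not depend
on $W$, and it is positive because $E_1(0,\cdot)$ increases continuously from
$-M/2$ to $M/2$. So $H(0)<0$ for large $W$.
\end{proof}

\section{Momentum Bounds in the Neutral Case}

Throughout this section $M=0$.

\begin{lemma}\label{L}
If $(X,V)$ is a characteristic and $V_1\ne0$ on $[a,b]$, then
\[
\int_a^b\dot V_1^2\,ds\le C+C\int_a^b\frac{1+V_2^2}{V_1^2}\,ds.
\]
\end{lemma}

\begin{proof}
Fix the sign for which $1\pm\hat V_1=1-|\hat V_1|$ on $[a,b]$. Since
$(\gamma^\alpha+v_1)(\gamma^\alpha-v_1)\ge(m^\alpha)^2$, the Cauchy--Schwarz
inequality and \eqref{epm} give
\begin{equation}\label{rho}
\rho^2\le C(e+m)(e-m)\le Ce\,(e\pm m).
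\end{equation}
Also $E_1^2\le2(e\pm m)$. Using $\partial_xE_1=\rho$ and $\int e\,dx=\cE$, we
obtain
\begin{align*}
E_1^2(s,x)&\le\Big(\int_x^{x+1}(|E_1|+|\rho|)\,dy\Big)^2
\le C\Big(\int_x^{x+1}\sqrt{1+e}\,\sqrt{e\pm m}\,dy\Big)^2\\
&\le C\int_0^1(e\pm m)(s,x+z)\,dz.
\end{align*}
Apply \eqref{flux} to $Y=X+z$ and integrate over $0\le z\le1$. Because
$\int_0^1e(s,X+z)\,dz\le\cE$, the result is
\[
\int_a^bE_1^2(s,X(s))\,ds\le C+C\int_a^b(1-|\hat V_1|)\,ds.
\]
Finally, $\dot V_1^2\le C(E_1^2+\hat V_2^2)$ by \eqref{char} and \eqref{B},
and both $1-|\hat V_1|$ and $\hat V_2^2$ are at most
$1-\hat V_1^2\le((m^\alpha)^2+V_2^2)/V_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(X,V)$ be a characteristic on which $f^\alpha\ne0$, and put
$A(t,x)=\int_{-\infty}^xB\,dy$. Since $\partial_tA=-E_2$, \eqref{char} shows
that $V_2+e^\alpha A(s,X)$ is constant. Hence
\begin{equation}\label{can}
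|V_2(s)+e^\alpha A(s,X(s))|\le C.
\end{equation}
Now $\int B\,dx$ is constant and $\int B^2dx\le2\cE$. Integrating $B$ from
the nearer end of the interval $|x|\le C_0+s$ gives
$|A(s,x)|\le C+C\sqrt{C_0+s-|x|}$ there. The function $s-|X(s)|+2C_0$ is
nondecreasing and at least $C_0$. So, for fixed $t>0$,
\begin{equation}\label{v2}
1+V_2^2(s)\le Cd\quad\text{on }[0,t],\qquad
\text{where } d=t-|X(t)|+2C_0\ge C_0.
\end{equation}

Let $C_1\ge1$ exceed $|v|$ on the supports of the data, and let
$L=C_1+t^{1/2}d^{1/4}$. If $|V_1(t)|\le L$ there is nothing to prove.
Otherwise let $a$ be the last time before $t$ at which $|V_1|=L$. Then
$|V_1|\ge L$ on $[a,t]$ and
\begin{equation}\label{cs}
(|V_1(t)|-L)^2\le t\int_a^t\dot V_1^2\,ds.
\end{equation}
By Lemma \ref{L} and \eqref{v2}, the right side is at most
\[
Ct\Big(1+\frac{td}{L^2}\Big)\le Ct(1+\sqrt d\,)\le Ct\sqrt d .
\]
Thus $|V_1(t)|\le C_1+Ct^{1/2}d^{1/4}$. By continuity the bound holds on the
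whole support of $f^\alpha$.
\end{proof}

\section{Two Refinements}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\tilde e=e-M^2/8$, $\tilde\ell=\ell+M^2/8$ and
$U=M^2/8-E_1^2/2\ge0$. These vanish for $|x|\ge C_0+t$. Define
\[
H_-(t,x)=\int_x^\infty(\tilde e-m)\,dy,\qquad
H_+(t,x)=\int_{-\infty}^x(\tilde e+m)\,dy.
\]
Suppose that $H_-(T,x_0+T)<0$ for some $T$ and $x_0$, so that $x_0<C_0$. As
in Section 3, $H_-(t,x_0+t)$ is nonincreasing and
\[
\frac M2(C_0-x_0)\int_{x_0+t}^\infty\rho\,dx\ge-H_-(t,x_0+t).
\]
This gives \eqref{nondecay} for $t\ge T$. After $x_0$ is replaced by
$\min(x_0,-C_0-2T)$ it holds for all $t\ge0$. The reflection exchanges $H_-$
and $H_+$, so it remains to rule out that both are nonnegative everywhere.

Assume that they are. For $|\xi|<1$ let
\[
G(t)=\big[(1+\xi)H_-+(1-\xi)H_+\big](t,\xi(t+C_0))\ge0.
\]
Since $|H_\pm(0,\xi C_0)|\le C(1\pm\xi)$, we have $G(0)\le C(1-\xi^2)$. By
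\eqref{cons},
\begin{align*}
-\tfrac12G'&=\tilde\ell-2\xi m+\xi^2\tilde e\\
&=\int f\gamma(\hat v_1-\xi)^2dv+\tfrac12(E_2-\xi B)^2
 +\tfrac12(B-\xi E_2)^2+(1-\xi^2)U.
\end{align*}
Hence $\int_0^\infty U(t,\xi(t+C_0))\,dt\le C$, uniformly in $\xi$.
Integration in $\xi$ gives
\[
\int_0^\infty\frac1{t+C_0}\int U\,dx\,dt\le C,
\]
so $\int U(t_n,x)\,dx\to0$ along some sequence $t_n$.

Because $\int\tilde e\,dx$ is conserved,
$\iint f\gamma\,dv\,dx\le C+\int U\,dx\le C$ at the times $t_n$. The interval
$J_n=\{x:|E_1(t_n,x)|\le M/4\}$ carries charge $M/2$. On it $U\ge3M^2/32$, so
$|J_n|\to0$. Splitting this charge at $|v|=R$ gives
\[
\frac M2\le\pi R^2\|f_0\|_{L^\infty}|J_n|+\frac CR.
\]
Letting $n\to\infty$ and then $R\to\infty$ contradicts $M>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{can}, $|A|\le C\sqrt{(m^\alpha)^2+v_2^2}$ on the support of each
species with $e^\alpha\ne0$. With \eqref{gam} this gives $|A\rho|\le Ce$ and
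$|Aj_2|\le C(e\pm m)$. Then $|\partial_x(AE_1)|=|BE_1+A\rho|\le Ce$, and so
\begin{equation}\label{gain}
|AE_1|\le C,\qquad |Aj_2|\le C(e\pm m).
\end{equation}

Let $(X,V)$ be a characteristic on which $f^\alpha\neq0$, and let $L\ge1$. We
claim that
\begin{equation}\label{claim}
\int_a^b\dot V_1^2\,ds\le C\qquad
\text{if } b-a\le L\text{ and }|V_1|\ge L\text{ on }[a,b].
\end{equation}
The path lies in the triangle
$D=\{(s,y):a\le s\le b,\ |y-X(b)|\le b-s\}$. Each point of $D$ is joined to
the apex by a horizontal segment, on which $\partial_xA=B$, followed by a
light ray, on which $(\partial_t+\partial_x)A=B-E_2$. By the energy bound,
\eqref{ray} and the Cauchy--Schwarz inequality, the oscillation of $A$ on $D$
is at most $C\sqrt L$.

If $|A|\le\sqrt L$ somewhere in $D$, then $1+V_2^2\le CL$ on $[a,b]$ by
\eqref{can}, and Lemma \ref{L} gives \eqref{claim}.

Otherwise $|A|>\sqrt L$ throughout $D$, and $E_1^2\le C/L$ there by
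\eqref{gain}. Write $F_\pm=E_2\pm B$ and $Z_\pm(s)=X(s)\mp(s-a)$. Integrate
\eqref{wave} along the ray from $(a,Z_\pm(s))$ to $(s,X(s))$, which lies in
$D$. By \eqref{gain} and \eqref{ray},
\[
|F_\pm(s,X(s))|\le|F_\pm(a,Z_\pm(s))|+C/\sqrt L.
\]
The functions $Z_\pm$ are monotone, and
$\hat V_2^2\le2(1\mp\hat V_1)=2|\dot Z_\pm|$. A change of variables gives
\[
\int_a^b\hat V_2^2F_\pm^2(s,X(s))\,ds\le C\int F_\pm^2(a,y)\,dy+C\le C.
\]
Since $2B=F_+-F_-$, \eqref{claim} follows in this case as well.

Now take $L=C_1+t^{2/3}$. If $|V_1(t)|>L$, choose $a$ as in \eqref{cs} and
divide $[a,t]$ into at most $1+t/L$ intervals of length at most $L$. Then
\eqref{claim} gives
\[
(|V_1(t)|-L)^2\le Ct(1+t/L)\le C(1+t)^{4/3},
\]
and the theorem follows.
\end{proof}

\end{document}
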